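# Attracting basins without a uniform lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bera and Verma proved that the basin of a sequence of holomorphic contractions with uniform upper and lower bounds is biholomorphic to $\mathbb C^d$. We extend their theorem to sequences whose lower bounds may tend to zero. We also show that the theorem of Abate, Abbondandolo and Majer needs only a subexponential lower bound. Finally, we find the exact rate of degeneration up to which every basin $W$ of automorphisms satisfies $W\times\mathbb C^d\cong\mathbb C^{2d}$.

## 1. Known and new results

Let $d\ge2$, let $B_r\subset\mathbb C^d$ be the Euclidean ball of radius $r$, and put $B=B_1$. An *attracting sequence* is a sequence of injective holomorphic maps $f_n:B\to B$, $n\geq0$, with
$$|f_n(z)|\le\lambda|z|\qquad\text{for a fixed }\lambda<1 .$$
Write $f_{n,m}=f_{n-1}\circ\dots\circ f_m$. The *basin* $W=W(f)$ is the direct limit of the sequence. It is an increasing union of charts $\iota_n(B)$ with $\iota_{n+1}\circ f_n=\iota_n$. If the $f_n$ are automorphisms of $\mathbb C^d$, then $W\cong\{z:f_{n,0}(z)\to0\}$. Stable manifolds of hyperbolic orbits are basins of this kind. Call the sequence *uniform* if also $|f_n(z)|\ge\nu|z|$ for a fixed $\nu>0$.

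### Previous results

Rosay and Rudin [RR] proved $W\cong\mathbb C^d$ for a constant sequence. Jonsson and Varolin [JV] proved it for Lyapunov regular orbits. Abate, Abbondandolo and Majer [AAM], extending work of Peters, proved it for uniform sequences satisfying condition (O) below. Abbondandolo–Majer and Peters–Smit later obtained it under bunching conditions. Fornæss and Wold [FW] showed that all uniform basins are Oka manifolds. The best result I know is the following solution of Bedford's conjecture.

**Theorem BV** (Bera–Verma [BV]). *The basin of a uniform attracting sequence is biholomorphic to $\mathbb C^d$.*

The versions for automorphisms and for abstract basins are equivalent by [FS]. Some lower bound is necessary: Fornæss [F] found counterexamples in which the derivatives decay doubly exponentially.

### New results

Put
$$L_n=Df_n(0),\qquad a_n=\log\|L_n^{-1}\|,\qquad A_n=-\log|\det Df_{n,0}(0)| .$$
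Then $\sum_{j<n}a_j\le A_n\le d\sum_{j<n}a_j$. Call the sequence *tempered* if $a_n=o(n)$. Uniform sequences have $a_n=O(1)$ and $A_n=O(n)$.

**Theorem 1.** *There is a nondecreasing function $\omega(n)\to\infty$, depending only on $d$, such that a tempered attracting sequence has $W\cong\mathbb C^d$ in each of the following cases.*

*(a) $A_n=O(n\,\omega(n))$. This holds in particular if $\liminf|\det Df_{n,0}(0)|^{1/n}>0$.*

*(b) The $L_n$ are lower triangular, with diagonal entries $\lambda_n(j)$, and there is $\kappa<1$ such that, for every $\theta>1$ and all $n,\ell$,*
$$\max_h\prod_{k=n}^{n+\ell-1}|\lambda_k(h)|\cdot\max_{i\le j}\prod_{k=n}^{n+\ell-1}\frac{|\lambda_k(j)|}{|\lambda_k(i)|}\le C(\theta)\theta^n\kappa^\ell. \tag{O}$$

Part (a) strictly extends Theorem BV. It allows $\|L_n^{-1}\|=e^{\sqrt n}$ at every square $n$, and it allows sequences with $\|L_n^{-1}\|\to\infty$. Part (b) is the main theorem of [AAM] with the constant $\nu$ replaced by $e^{-o(n)}$.

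**Theorem 2.** *Let $(f_n)$ be an attracting sequence. Assume that it is tempered, or that every $f_n(B)$ is Runge in $\mathbb C^d$ (as it is for automorphisms). If*
$$\sum_{n\geq1}\frac1{A_n}=\infty,$$
*then $W\times\mathbb C^d\cong\mathbb C^{2d}$. In particular, $W$ is a holomorphic retract of $\mathbb C^{2d}$, and hence an Oka manifold.*

**Theorem 3.** *Let $0<\lambda<1$, and let $b_n>0$ be nondecreasing with $\sum 1/(nb_n)<\infty$. There is a tempered attracting sequence of polynomial automorphisms of degree at most two, with*
$$e^{-b_n}|z|\le|f_n(z)|\le\lambda|z|\quad\text{on $B$ for large $n$},$$
*whose basin carries a nonconstant bounded plurisubharmonic function.*

Together these give an exact threshold.

**Corollary.** *Let $\nu_n\in(0,1)$ be nonincreasing. Consider all attracting sequences of automorphisms with $|f_n(z)|\ge\nu_n|z|$ on $B$ for large $n$. They all satisfy $W\times\mathbb C^d\cong\mathbb C^{2d}$ if and only if*
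$$\sum_n\frac1{n\log(1/\nu_n)}=\infty .$$
*The same condition is necessary and sufficient for all these basins to be Oka.*

Thus $\nu_n=n^{-C}$ is admissible, while $\nu_n=\exp(-(\log n)^{1+\varepsilon})$ is not. Theorem 3 also shows that (O), which Theorem BV makes unnecessary for uniform sequences, cannot be dropped from Theorem 1(b).

**Scope.** Theorem 1(a) uses Theorem BV as a published black box, whose proof I have not re-verified. The other results do not use it. The function $\omega$ comes from compactness and is not explicit. I do not prove that the factor $\mathbb C^d$ in Theorem 2 can be cancelled. The literature is cited from memory.

## 2. Preliminaries

We use the Andersén–Lempert theorem [AL]: *an injective holomorphic map from a convex domain in $\mathbb C^N$, $N\ge2$, onto a Runge domain in $\mathbb C^N$ is a locally uniform limit of automorphisms of $\mathbb C^N$.*

We also use two standard perturbation facts.

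- A small holomorphic perturbation of a biholomorphism remains injective on a given compact set and still covers a given compact subset of the image. The inverses are close there.
- If $r'<r$, a holomorphic map close enough to the identity on $B_r$ sends $B_{r'}$ injectively onto a convex domain.

The basin is unchanged if consecutive maps are composed in blocks. It is also unchanged if $f_n$ is replaced by $f_n(r_nz)/r_{n+1}$, provided that
$$r_n\le1,\qquad f_n(B_{r_n})\subset B_{r_{n+1}},\qquad \lambda^n/r_n\to0. \tag{1}$$
Indeed, the sets $\iota_n(B_{r_n})$ then increase and exhaust $W$. The following exponential rescaling is borrowed from [AAM].

**Lemma 1.** *Let $f$ be tempered, and let $\varepsilon,\eta>0$ with $\lambda e^\varepsilon<1$. Then $W(f)\cong W(\tilde f)$, where the maps $\tilde f_n=e^\varepsilon L_n\circ(\mathrm{id}+u_n)$ are injective and holomorphic on $B_2$ and satisfy there*
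$$|\tilde f_n(z)|\le\lambda e^\varepsilon|z|,\qquad |u_n(z)|\le\eta e^{-\varepsilon n/2}|z|^2 .$$

*Proof.* Rescale with $r_n=ce^{-\varepsilon n}$, where $c\le1/2$. The Schwarz lemma gives $|f_n(z)-L_nz|\le2|z|^2$ on $B$. Hence $|u_n(z)|\le2ce^{a_n-\varepsilon n}|z|^2$. Take $c$ small. ∎

Fix $\eta_0\in(0,1]$ so small that $|u(z)|\le\eta_0|z|^2$ on $B_2$ forces $\mathrm{id}+u$ to map $B$ injectively onto a convex domain. Let $\mathcal N$ be the class of sequences $f_n=L_n\circ(\mathrm{id}+u_n)$ with $L_n$ invertible, $\|L_n\|\le1/16$, and $u_n$ holomorphic on $B_2$ with $|u_n(z)|\le\eta_0|z|^2$. These sequences are attracting with $\lambda=1/8$, and each $f_n(B)$ is Runge.

Given a tempered sequence, compose it in blocks of length $p$, where $\lambda^p\le1/32$, and apply Lemma 1 with $e^\varepsilon=2$. This shows:

**(N)** *A tempered sequence has the same basin as a sequence in $\mathcal N$ whose quantities $A'_n$ satisfy $A'_n\le A_{pn}$.*

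The next criterion is a variant of the exhaustion arguments in [FS] and [W].

**Lemma 2.** *Let $G\subset\mathbb C^N$, $N\geq2$, be a convex domain. Let $M=\bigcup j_n(G)$ be an increasing union of charts, with every $j_{n+1}^{-1}j_n(G)$ Runge in $\mathbb C^N$. Then $M\cong\mathbb C^N$ if and only if the following holds.*

**(E)** *For every $m$ and all compact sets $K\subset G$ and $K'\supset K$ in $\mathbb C^N$, the map $j_m$ is a uniform limit on $K$ of maps $j_n\circ\alpha$, where $n\geq m$, $\alpha\in\operatorname{Aut}\mathbb C^N$ and $\alpha(K')\subset G$.*

*Proof.* Each $j_m(G)$ is Runge in the next chart, hence in all later charts and in $M$.

Suppose $M=\mathbb C^N$. Approximate $j_m$ on $K$ by an automorphism $\beta$. Choose a ball $V\supset K'$ and $n\geq m$ with $\beta(V)\subset j_n(G)$. The domain $j_n^{-1}\beta(V)$ is Runge in $G$, hence in $\mathbb C^N$. Approximating $j_n^{-1}\beta$ on $K'$ by an automorphism $\alpha$ gives (E).

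Conversely, assume (E). Call the maps $j_n\circ\alpha$, defined on $\alpha^{-1}(G)$, *admissible*. Let $\psi$ be admissible and defined near $\overline B_R$, and let $Y\subset M$ be compact. Take $m$ large, with $Y\subset j_m(G)$. By Andersén–Lempert, $\psi$ can be approximated on $\overline B_R$ by $j_m\circ\beta$ with $\beta$ an automorphism. Choose $R'>R+1$ with $\beta^{-1}j_m^{-1}(Y)\subset B_{R'-1}$.

Apply (E) with $K$ a compact neighbourhood of $\beta(\overline B_R)\cup j_m^{-1}(Y)$ and $K'=K\cup\beta(\overline B_{R'})$. Composing the resulting map with $\beta$ gives an admissible $\psi'$ defined near $\overline B_{R'}$. It is as close as we like to $\psi$ on $\overline B_R$, and $Y\subset\psi'(B_{R'-1})$.

Repeat this along a compact exhaustion $(Y_k)$ of $M$, obtaining maps $\psi_k$ and radii $R_k\to\infty$. If the errors decrease fast enough, the $\psi_k$ converge to a map $\mathbb C^N\to M$ that is injective on every $B_{R_k-1}$ and covers every $Y_k$. This map is a biholomorphism. ∎

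## 3. Proof of Theorem 1(a)

**Step 1: if $f\in\mathcal N$ and $A_n=O(n)$, then $W\cong\mathbb C^d$.**

Put $k_n=\lceil a_n\rceil$ and $S_n=\sum_{j<n}k_j$. Choose $\gamma>0$ with $\gamma S_n\le n$ for all $n$, and then $c\in(0,1)$ with $(1+c)e^{-\gamma}<1$. Set
$$r_n=c\exp(\gamma S_n-n).$$
Then $ce^{-n}\le r_n\le c$ and $r_n/r_{n+1}\le e$, so (1) holds with $\lambda=1/8$. The rescaled maps are $M_n\circ(\mathrm{id}+\hat u_n)$, where
$$M_n=e^{1-\gamma k_n}L_n,\qquad|\hat u_n(z)|\le c|z|\quad\text{on }B.$$

The singular values of $M_n$ lie in $[e^{-(1+\gamma)k_n},e^{-\gamma k_n}]$. By polar decomposition, $M_n=U_nH_n^{k_n}$, with $U_n$ unitary and $H_n$ positive with spectrum in $[e^{-1-\gamma},e^{-\gamma}]$. Split the $n$-th map into $k_n$ factors $H_n$, attaching $\mathrm{id}+\hat u_n$ to the first and $U_n$ to the last. Every factor $g$ is injective and satisfies
$$(1-c)e^{-1-\gamma}|z|\le|g(z)|\le(1+c)e^{-\gamma}|z|.$$
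So $W$ is the basin of a uniform sequence, and Theorem BV applies.

**Step 2: construction of $\omega$.**

For $i\ge2$, let
$$\mathcal K_i=\{f\in\mathcal N: A_n\le i^2n\text{ for all }n\}.$$
By Montel's theorem, $\mathcal K_i$ is compact for termwise locally uniform convergence.

Say that $f\in\mathcal N$ has property $E(i,N)$ if, for each $m\le i$, there are $n\in[m,N]$ and $\alpha\in\operatorname{Aut}\mathbb C^d$ with
$$\alpha(\overline B_i)\subset B,\qquad \alpha(\overline B_{1-1/i})\subset f_{n,m}(B),\qquad \max_{\overline B_{1-1/i}}|f_{n,m}^{-1}\circ\alpha-\mathrm{id}|<1/i .$$
This is an open condition on $f_0,\dots,f_{N-1}$. By Step 1 and Lemma 2, every $f\in\mathcal K_i$ has $E(i,N)$ for some $N$. By compactness, a single $N_i$ works for all of $\mathcal K_i$. Arrange that $N_{i+1}\ge2N_i$, and put
$$\omega(n)=\min\{i\ge2:n\le N_i\}.$$
This function is nondecreasing and unbounded, and $\omega(2n)\le\omega(n)+1$.

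By (N), it now suffices to treat $f\in\mathcal N$ with $A_n\le Cn\omega(n)$ for all $n$. For large $i$, replace each $f_n$ with $n\ge N_i$ by $z\mapsto z/16$. The new sequence lies in $\mathcal K_i$, so it has $E(i,N_i)$. Hence $f$ itself has $E(i,N_i)$. This holds for all large $i$, so (E) holds and $W\cong\mathbb C^d$. ∎

## 4. Proof of Theorem 1(b)

Apply Lemma 1 with $e^\varepsilon\max(\lambda,\kappa)<1$, and rename the resulting data. The sequence is still tempered and satisfies (O). On $B_2$ we have
$$f_n=L_n\circ(\mathrm{id}+u_n),\qquad|f_n(z)|\le\lambda|z|,\qquad|u_n|\le\beta_n:=4\eta e^{-\varepsilon n/2}.$$
We may shrink $\eta$ without changing the $L_n$. All constants $C$ below are independent of $\eta$.

**A linear estimate.** Let $\mathcal H$ be the space of bounded holomorphic maps $B\to\mathbb C^d$ that are $O(|z|^2)$ at $0$, with the supremum norm. Define
$$(Tv)_i(z)=v_i(z_1,\dots,z_{i-1},0,\dots,0),\qquad \Pi=I-T,\qquad L^*v=L^{-1}v\circ L .$$
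Let $\pi X$ be the upper triangular part of a matrix $X$, including the diagonal. Integrating $v_i$ along a segment in the variables $z_i,\dots,z_d$ gives
$$\|\Pi v\|\le C\sup_B\|\pi Dv\|. \tag{2}$$
The matrix $D(Tv)$ is strictly lower triangular. Hence $\Pi L^*T=0$ for a lower triangular contraction $L$, that is, $\Pi L^*\Pi=\Pi L^*$.

We claim that, for every $\delta>0$,
$$\|\Pi L_{m,n}^*\|\le C_\delta e^{\delta m}\qquad(m>n), \tag{3}$$
where $L_{m,n}=L_{m-1}\cdots L_n$.

Write $L=L_{m,n}$. We have $D(L^*v)(z)=L^{-1}Dv(Lz)L$. The Cauchy and Schwarz estimates give $\|Dv(Lz)\|\le C\|v\|\|L\|$ on $B$. By (2), it suffices to bound the products of matrix entries
$$L_{gh}\,(L^{-1})_{ip}\,L_{qj}\qquad(i\le j).$$

Expand each of the three entries as a sum over index paths. By triangularity, these are a nondecreasing path $h_k$, a nonincreasing path $i_k$ starting at $i$, and a nondecreasing path $j_k$ starting at $j$. In particular, $i_k\le j_k$ for all $k$.

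There are at most $(m+2)^{3d}$ triples of paths. In each triple there are at most $3d$ times $k$ at which some path jumps, and each such time contributes a factor of modulus at most $e^{a_k}$. The remaining times form at most $3d+1$ intervals. By (O), each interval contributes at most $C(\theta)\theta^m$, where we may assume $C(\theta)\geq1$. The total is at most
$$(m+2)^{3d}\exp\Big(3d\max_{k<m}a_k\Big)\big(C(\theta)\theta^m\big)^{3d+1}.$$
Since $a_k=o(k)$ and $\theta>1$ is arbitrary, (3) follows.

**Conjugation to triangular maps.** Fix $1<\rho<\min(2,1/\lambda)$ and an integer $N$. Put $v_N=0$, and define backwards
$$w_n=u_n+L_n^{-1}v_{n+1}\circ f_n,\qquad t_n=Tw_n,\qquad v_n=w_n-t_n\circ(\mathrm{id}+w_n).$$
The first two maps are defined on $B_\rho$ and the third on $B$. With $h_n=\mathrm{id}+v_n$, the recursion says
$$h_n=(\mathrm{id}-t_n)\circ L_n^{-1}\circ h_{n+1}\circ f_n. \tag{4}$$

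We show that, for small $\eta$ independent of $N$, the recursion is well defined and $\|v_n\|\le\beta_n^{3/4}$. By temperedness we may assume that $e^{a_n}\beta_n^{1/4}\le1/2$ and $\beta_n^{1/2}<(\rho-1)/2$ for all $n$.

Suppose the bound holds at all indices greater than $n$. Then
$$\sup_{B_\rho}|w_n|\le\beta_n+e^{a_n}\beta_n^{3/4}\le\beta_n^{1/2},$$
so $v_n\in\mathcal H$ is well defined. Write $v_n=\Pi L_n^*v_{n+1}+e_n$, where
$$e_n=\Pi u_n+\Pi L_n^{-1}\big(v_{n+1}\circ f_n-v_{n+1}\circ L_n\big)+\big(t_n-t_n\circ(\mathrm{id}+w_n)\big).$$
By the Cauchy estimates, the three terms are bounded by $C\beta_n$, $Ce^{a_n}\beta_n^{7/4}$ and $C\beta_n$. Thus $\|e_n\|\le C\beta_n$, and likewise at later indices. Using $\Pi L^*\Pi=\Pi L^*$, we get
$$v_n=e_n+\sum_{m=n+1}^{N-1}\Pi L_{m,n}^*e_m .$$
Now (3) with $\delta=\varepsilon/8$ gives $\|v_n\|\le C\eta e^{-3\varepsilon n/8}$. This is at most $\beta_n^{3/4}$ when $\eta$ is small, which closes the induction.

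Let $N\to\infty$ along a diagonal subsequence. We obtain maps $h_n,t_n$ satisfying (4) near $0$ for all $n$, with $|h_n(z)-z|\le\beta_0^{3/4}|z|^2$.

For small $\eta$, the charts $\iota_n\circ h_n^{-1}$ are defined on $B_{1/4}$, and their images increase and exhaust $W$. Their transition maps $g_n=h_{n+1}\circ f_n\circ h_n^{-1}$ satisfy $|g_n(z)|\le\lambda'|z|$ for some $\lambda'<1$. By (4), $g_n=L_n\circ(\mathrm{id}-t_n)^{-1}$ near $0$. So $Dg_n$ is lower triangular with constant nonzero diagonal throughout $B_{1/4}$.

**Triangular basins are Euclidean.** We use induction on the dimension, starting from a point. Write
$$g_n(z',z_d)=\big(g_n'(z'),\ \mu_nz_d+q_n(z')\big),$$
with $z'$ in the ball $B'\subset\mathbb C^{d-1}$ of radius $1/4$. The sequence $g'$ is of the same type, so $W(g')\cong\mathbb C^{d-1}$.

The formula extends $g_n$ to $B'\times\mathbb C$. Every orbit there tends to $0$, since $0<|\mu_n|\le\lambda'$ and $|q_n(z')|\le|z'|$. So the direct limit of the extended maps is still $W$. This exhibits $W$ as a holomorphic affine line bundle over $\mathbb C^{d-1}$. Every such bundle is trivial, so $W\cong\mathbb C^d$. ∎

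## 5. Proof of Theorem 2

Since $A_n$ is increasing, $\sum1/A_{pn}=\infty$ for every $p$. By (N), or by composing in blocks, we may assume that $\lambda=1/8$ and that every $f_n(B)$ is Runge. In particular, $A_n\ge n$.

**Lemma 3.** *For $s<1$ there is $C=C(s,d)$ with the following property. Let $F:B\to B$ be injective and holomorphic, with $|\det DF(0)|\ge e^{-A}$ and $A\ge1$. If $|z|\le s$ and $|v|\le e^{-CA}$, then $F(z)+v\in F(B)$ and*
$$|F^{-1}(F(z)+v)-z|\le e^{CA}|v| .$$

*Proof.* On $B_{(1+s)/2}$, the quantities $DF$, $D^2F$ and $\det DF$ are bounded by some $C_0(s,d)$. The function $\log(C_0/|\det DF|)$ is nonnegative and harmonic there. Harnack's inequality and Cramer's rule give $\|DF(z)^{-1}\|\le e^{C_1A}$ for $|z|\le s$. If $C$ is large, the map
$$\xi\mapsto\xi-DF(z)^{-1}\big(F(z+\xi)-F(z)-v\big)$$
is a contraction of the ball $|\xi|\le2e^{C_1A}|v|$. Its fixed point gives the claim. ∎

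The key step converts the contraction gained at time $n$ into an increase of the logarithmic radius of a chart by a multiple of $1/A_{n+1}$. The enlarged map need not be injective. Approximating maps into a basin on larger and larger sets is also the strategy of [FW].

**Lemma 4.** *Given $m\geq0$, $r\in(0,1)$ and $\varepsilon,R>0$, there are $n>m$ and a polynomial map $P:\mathbb C^d\to\mathbb C^d$ such that $P(\overline B_R)\subset B$ and*
$$P=f_{n,m}\circ h\quad\text{on }B_r,$$
*where $h:B_r\to B$ is holomorphic and $|h-\mathrm{id}|<\varepsilon$.*

*Proof.* Assume $s=r+\varepsilon<1$, and take $C$ from Lemma 3. Choose $\Lambda$ so large that $q=e^Cr^\Lambda$ satisfies $\sum_{j\ge1}q^j<\varepsilon$.

For $n\geq m$ we construct radii $R_n\ge1$, polynomial maps $P_n$ with $P_n(B_{R_n})\subset B$, and holomorphic maps $h_n$ such that, on $B_r$,
$$P_n=f_{n,m}\circ h_n,\qquad |h_n-\mathrm{id}|\le\sum_{j=m+1}^nq^j .$$
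Start with $R_m=1$ and $P_m=h_m=\mathrm{id}$.

Given $P_n$, expand $g=f_n\circ P_n$ on $B_{R_n}$ in homogeneous polynomials, $g=\sum g_j$. We have $|g|\le1/8$. The Fejér means
$$\sigma_kg=\sum_{j<k}(1-j/k)g_j$$
are averages of the maps $g(e^{i\theta}z)$, so they satisfy the same bound. Put
$$k=\lceil\Lambda A_{n+1}\rceil,\qquad P_{n+1}=2\sigma_{2k}g-\sigma_kg,\qquad R_{n+1}=2^{1/(2k)}R_n .$$
The polynomial $P_{n+1}$ has degree less than $2k$ and is bounded by $3/8$ on $B_{R_n}$. Bernstein's inequality $\sup_{B_{\tau R}}|P|\le\tau^{\deg P}\sup_{B_R}|P|$, valid for $\tau\geq1$, gives $|P_{n+1}|\le3/4$ on $B_{R_{n+1}}$.

The maps $P_{n+1}$ and $g$ have the same Taylor terms through degree $k$. By the Schwarz lemma, $|P_{n+1}-g|\le r^k$ on $B_r$. Also $g=f_{n+1,m}\circ h_n$ there. Apply Lemma 3 with $F=f_{n+1,m}$ and $A=A_{n+1}$. It shows that $h_{n+1}=F^{-1}\circ P_{n+1}$ is defined on $B_r$ and that
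$$|h_{n+1}-h_n|\le q^{A_{n+1}}\le q^{n+1}.$$
This completes the induction. Finally,
$$\log R_n=\sum_{j=m+1}^n\frac{\log2}{2\lceil\Lambda A_j\rceil}\longrightarrow\infty .$$
Take $P=P_n$ with $n>m$ and $R_n>R$. ∎

We now restore injectivity by using $d$ extra variables. We verify (E) for
$$M=W\times\mathbb C^d,\qquad G=B\times\mathbb C^d,\qquad j_n=\iota_n\times\mathrm{id}.$$
It suffices to take $K=\overline B_r\times\overline B_R$ and $K'=\overline B_R\times\overline B_R$, with $r<1<R$.

Fix $m$ and $r<r'<r''<1$. Apply Lemma 4 on $B_{r''}$, with $\varepsilon$ so small that $h$ maps $B_{r'}$ injectively onto a convex domain. Then $P$ maps $B_{r'}$ biholomorphically onto the Runge domain $V=f_{n,m}(h(B_{r'}))$. Let $P^{-1}:V\to B_{r'}$ be the inverse.

Approximate $P|_{B_{r'}}$ by an automorphism and take its derivative. This gives an entire map $H:\mathbb C^d\to GL_d(\mathbb C)$ with
$$|DP(x)^{-1}H(x)y-y|<\varepsilon\qquad\text{for }(x,y)\in K .$$
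Put $p(x,y)=P(x)+\delta H(x)y$. For small $\delta>0$ we have $p(K')\subset B$ and $p(K)\subset V$, and on $K$
$$|f_{n,m}^{-1}(p)-x|<2\varepsilon,\qquad\left|\frac{P^{-1}(p)-x}{\delta}-y\right|<2\varepsilon .$$
Fix such a $\delta$. Choose a polynomial map $Q$ with $|Q-P^{-1}|<\delta\varepsilon$ on $p(K)$, and set
$$\alpha(x,y)=\left(p(x,y),\ \frac{Q(p(x,y))-x}{\delta}\right).$$

This is an automorphism of $\mathbb C^{2d}$: from its value $(p,w)$ one recovers
$$x=Q(p)-\delta w,\qquad y=\delta^{-1}H(x)^{-1}\big(p-P(x)\big).$$
Moreover, $\alpha(K')\subset G$, and both components of $j_m^{-1}j_n\alpha-\mathrm{id}$ are smaller than $3\varepsilon$ on $K$. So (E) holds, and Lemma 2 gives $W\times\mathbb C^d\cong\mathbb C^{2d}$. ∎

## 6. Proof of Theorem 3

We spread each step of Fornæss's construction [F] over many mild steps, and use his plurisubharmonic function.

**The sequence.** The hypothesis forces $b_n\to\infty$. Put
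$$c_n=\tfrac12\min(b_n,\sqrt{n+1}),\qquad S_n=\sum_{i<n}c_i .$$
Since $S_n\ge\frac n2c_{\lfloor n/2\rfloor}$, we have $\sum1/S_n<\infty$. Also $S_{n+1}/S_n\to1$.

Let $n_j=\min\{n:S_n\ge2^{j+2}\}$ and $N_j=n_{j+1}-n_j$. Both $S_{n_j}$ and $S_{n_j-1}$ are asymptotic to $2^{j+2}$. So there is $j_0$ such that, for $j\ge j_0$, we have $N_j\ge2$ and
$$\epsilon_j:=\exp\big(S_{n_j}-S_{n_{j+1}-1}\big)\le e^{-2^{j+1}} .$$
Since $S_n<2^{j+3}$ for $n_j\le n<n_{j+1}$,
$$\sum_jN_j2^{-j}\le8\sum_{n\geq1}1/S_n<\infty. \tag{5}$$

Let $\mu=\lambda/2$. If $n=n_{j+1}-1$ for some $j\ge j_0$, put
$$f_n(z)=\mu\,(z_2+\tfrac12z_1^2,\ z_1,\ z_3,\dots,z_d).$$
For all other $n$, put
$$f_n(z)=\mu\,(z_1,\ e^{-c_n}z_2,\dots,e^{-c_n}z_d).$$
These automorphisms form a tempered attracting sequence with the required bounds.

**The function.** For $z$ in the basin, let $x_j,y_j$ be the first two coordinates of $f_{n_j,0}(z)$. For $j\geq j_0$,
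$$x_{j+1}=\tfrac12\mu^{2N_j-1}x_j^2+\mu^{N_j}\epsilon_jy_j. \tag{6}$$
Put $\phi_j=\max(|x_j|,e^{-2^j})$. Once the orbit is in $B$, equation (6) gives $\phi_{j+1}\le\phi_j^2$. So on each compact subset of the basin, the plurisubharmonic functions $2^{-j}\log\phi_j$ eventually decrease and take values in $[-1,0]$. Their limit $u$ is bounded and plurisubharmonic, and $u(0)=-1$.

**The function is not constant.** Put $m_j=\log(4\mu^{-2N_j})$. By (5), we can choose $J\ge j_0$ with
$$2^{-J}\log2+\sum_{j\ge J}2^{-j}m_j<\tfrac12. \tag{7}$$
The point $z=f_{n_J,0}^{-1}(\frac12,0,\dots,0)$ lies in the basin. Put $\ell_j=2^{-j}\log|x_j|$, so that $\ell_J=-2^{-J}\log2$.

Suppose $j\geq J$ and $\ell_j\ge-1/2$. The first term of (6) has modulus at least $2e^{-m_j}|x_j|^2$. The second has modulus at most $e^{-2^{j+1}}\le e^{-m_j}|x_j|^2$, because $m_j\le2^j$. Hence
$$\ell_{j+1}\ge\ell_j-2^{-j-1}m_j .$$
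By induction and (7), $\ell_j\ge-1/2$ for all $j\ge J$. Therefore $u(z)\ge-1/2>u(0)$. ∎

**Proof of the Corollary.** If the series diverges, then $A_n\le C+dn\log(1/\nu_n)$, and Theorem 2 applies. If it converges, apply Theorem 3 with $b_n=\log(1/\nu_n)$. A connected manifold with a nonconstant bounded plurisubharmonic function is not Oka, and its product with $\mathbb C^d$ is not $\mathbb C^{2d}$. ∎
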